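# Beyond the blue sky catastrophe: sharp conditions, hyperbolicity and strange attractors born from a homoclinic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shilnikov, Shilnikov and Turaev studied the splitting of a surface of orbits homoclinic to a saddle periodic orbit. They obtained a stable periodic orbit, a torus, a Klein bottle or a solenoid when an associated circle map $F$, of degree $m$, satisfies certain inequalities. We remove their linearization and leading-direction hypotheses, show that the inequalities are sharp, and describe what happens when they fail. Our main result is that, for $m\ne0,-1$, every Morse map $F$ with a critical point produces strange attractors with SRB measures. No largeness or transversality assumption is needed. For $m=0,-1$ and analytic Morse $F$ we obtain an entropy alternative.

## 1. Previous results

Suppose a branch of the two-dimensional unstable manifold of a dissipative saddle periodic orbit $L$ consists of homoclinic orbits, and a parameter $\mu$ splits them all. The return map is then close to a circle map $f_a=a+F$, where $a\to\infty$ as $\mu\to+0$. Let $m=\deg F$.

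The theorem of Shilnikov, Shilnikov and Turaev [1] gives:

- a stable periodic orbit if $m=0$ and $|F'|<1$;
- a torus or Klein bottle if $|m|=1$ and $F'\neq0$;
- a Smale–Williams solenoid if $|m|\ge2$ and $|F'|>1$.

It assumes that the flow is smoothly linearizable near $L$, that the leading stable multiplier is real and simple, and that all homoclinic orbits enter along the leading direction. The authors remark, without proof, that linearization can be avoided.

Outside these inequalities, the strongest results I know are the following.

- For a periodically forced planar homoclinic loop ($m=1$), Afraimovich and Shilnikov [2] found horseshoes. Wang and Ott [3] obtained SRB measures, assuming a Diophantine saddle and a sufficiently large forcing frequency. Largeness is used to make all critical points of $f_a$ non-recurrent at once, transversally in $a$.
- Rodrigues [4] applies the same rank-one theory to related three-dimensional problems. The recent paper [5] treats the same circle maps for $m=0,1$ and obtains horseshoes when $F$ oscillates strongly.
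- For a different bifurcation, the unfolding of a critical saddle-node cycle, Díaz, Rocha and Viana [6] proved that Hénon-like attractors are prevalent.

The main new ingredient here is Proposition 6. It shows that the given family $a+F$, without any perturbation, contains a transversally unfolded critical homoclinic orbit.

## 2. Setting and results

Let $X_\mu$ be a $C^\infty$ family of vector fields on an orientable manifold of dimension $d+1\ge3$. Write $\mathbb T=\mathbb R/\mathbb Z$, and let $\mathbb D$ be the closed unit ball of $\mathbb R^{d-1}$.

**(H1)** $X_0$ has a periodic orbit $L$ with a simple multiplier $\rho$, $|\rho|>1$, and every other multiplier $\rho_i$ satisfies $|\rho\rho_i|<1$.

**(H2)** A component $W^+$ of $W^u(L)\setminus L$ is homoclinic: a circle crossing all its orbits is carried into $W^s_{loc}(L)$ in bounded time.

Put $\Gamma=W^+\cup L$. If $\rho<0$, local coordinates are taken on the double cover of a neighbourhood of $L$.

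**Lemma 1.** *After multiplying $X_\mu$ by a positive function, there are coordinates $(\theta,z,u)\in\mathbb T\times[-1,1]\times\mathbb D$ near $L$, smooth in $\mu$, in which*
$$\dot z=z,\qquad \dot u=Bu,\qquad \dot\theta=\kappa(\mu)+z\,b\cdot u. \tag{1}$$
*Here $B$ and $b$ are smooth in $(\theta,z,u,\mu)$, $\kappa>0$, and $\langle Bv,v\rangle\le-\nu|v|^2$ for some $\nu>1$.*

We take this box so small that it meets $\Gamma$ only in $W^u_{loc}\cup W^s_{loc}$, and let $W^+$ leave it through $z=1$. By (H2), the flow defines a diffeomorphism
$$(\theta,u)\mapsto(\theta_0,z_0,u_0)(\theta,u,\mu)$$
from $S_1=\{z=1,\ |u|\le\varepsilon\}$ onto its image in $S_0=\{|u|=1\}$, with $z_0(\theta,0,0)\equiv0$. At $u=0$, $\mu=0$ put
$$H(\theta)=\theta_0,\qquad\alpha(\theta)=\partial_\mu z_0,\qquad\beta(\theta)=\partial_uz_0 .$$
Since $z_0$ is a coordinate on $S_0$ and $\partial_\theta z_0=0$ there, $\beta$ never vanishes.

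**(H3)** $\alpha>0$ (if $\rho<0$, for a suitable lift to the cover).

With $\kappa=\kappa(0)$, define
$$F=H-\kappa\ln\alpha,\qquad m=\deg F,\qquad f_a=a+F,\qquad a(\mu)=-\kappa(\mu)\ln\mu .$$

The hypotheses of [1] imply (H1)–(H3). Under those hypotheses we may keep the coordinates $\theta,z$ of [1], up to scale. Then $\theta-\kappa\ln z$ is a local first integral, so the choice of $S_0$ is immaterial and $F'=m+h'-\alpha'/(\gamma\alpha)$ in the notation of [1].

**Proposition 2.** *Put $u=\delta\mu y$ on $S_1$, with $\delta>0$ small and fixed. For small $\mu>0$ the return map is an embedding $T_a$, $a=a(\mu)$, of $\Sigma=\{(\theta,y)\in\mathbb T\times\mathbb D\}$ into its interior, and*
$$T_a(\theta,y)=(a+\Phi(\theta,y),\,0)+O(\mu^\sigma),\qquad \Phi=H-\kappa\ln(\alpha+\delta\beta\cdot y). \tag{2}$$
*Here $\sigma>0$, and the estimate holds for every derivative in $(a,\theta,y)$. If $V$ is a small neighbourhood of $\Gamma$ and $\mu$ is small, every forward orbit that stays in $V$ either lies in $W^s(L_\mu)$ or meets $\Sigma$.*

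Let $\mathcal A_\mu$ be the union of the flow orbits through $\bigcap_kT_a^k(\Sigma)$. It attracts all the orbits that meet $\Sigma$. Call $\{\mu: i\le a(\mu)\le i+1\}$, $i\in\mathbb N$, a *window*. Windows shrink geometrically to $\mu=0$. "Every window" will mean every window with $i$ large enough.

All results below assume (H1)–(H3).

**Theorem A (the theorem of [1], in general and sharp form).** *For all small $\mu>0$:*

1. *If $m=0$ and $|F'|<1$, then $\mathcal A_\mu$ is a stable periodic orbit whose period and length tend to infinity as $\mu\to0$.*
2. *If $|m|=1$ and $F'$ has no zeros, then $\mathcal A_\mu$ is a torus ($m=1$) or a Klein bottle ($m=-1$), meeting $\Sigma$ in a $C^1$ graph over $\mathbb T$.*
3. *If $|m|\ge2$ and $|F'|>1$, then $\mathcal A_\mu$ is a suspended Smale–Williams solenoid of degree $m$.*

*These conditions are sharp up to equality. If $\max|F'|>1$, every window contains an interval on which $\mathcal A_\mu$ contains a saddle periodic orbit. If $\min|F'|<1$, the same holds with a stable periodic orbit. If $F'$ changes sign, then $T_a$ has no continuous invariant graph for small $\mu$.*

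**Theorem B (no folds).** *Let $|m|\ge2$ and let $F'$ have no zeros. The set $\Omega$ of those $a$ for which all periodic orbits of $f_a$ are hyperbolic is open. For $a$ in a compact subset of $\Omega$ and all large integers $i$:*

- *if $f_a$ has no sinks, the attractor of $T_{a+i}$ is a solenoid of degree $m$;*
- *otherwise, every orbit of $T_{a+i}$ tends to one of finitely many sinks or to a uniformly hyperbolic set.*

*If $m\ge2$, then $\Omega$ has full measure, and this description holds for a set of $\mu$ of Lebesgue density one at $+0$.*

Call $F$ *Morse* if its critical points are nondegenerate. This is an open and dense condition. For $m=0,-1$ we also use the following condition.

**(N)** For only countably many $a$ does an iterate $f_a^j$, $j\ge1$, send a critical point to a critical point.

Condition (N) holds for every analytic Morse $F$. Otherwise some relation $f_a^j(c)=c'$ would hold identically in $a$. But at $a=c-F(c)$ we have $\partial_af_a^j(c)=1$.

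**Theorem C (folds; main theorem).** *Let $F$ be Morse, with at least one critical point. Suppose that either*

*(a) $m\notin\{0,-1\}$, or*

*(b) (N) holds and some $f_a$ has positive topological entropy.*

*Then every window contains:*

1. *a set of positive Lebesgue measure on which $\mathcal A_\mu$ carries an ergodic SRB measure, with a positive Lyapunov exponent and a basin of positive volume;*
2. *a parameter at which $T_a$ generically unfolds a quadratic homoclinic tangency of a sectionally dissipative saddle;*
3. *an interval on which there is a stable periodic orbit.*

*If instead all $f_a$ have zero entropy, then $h_{top}(T_{a(\mu)})\to0$ as $\mu\to+0$.*

For $m=1$ and Morse $F$, Theorems A and C leave no gap. Without critical points there is a torus for all small $\mu$. With critical points there are strange attractors in every window. In the classical example this gives an exact threshold.

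**Corollary D.** *Consider*
$$\dot x=Y(x)+\mu\,\bigl(P_0(x)+P_1(x)\cos\omega t+P_2(x)\sin\omega t\bigr),\qquad x\in\mathbb R^d,\quad\omega>0,$$
*with smooth coefficients. Let $Y$ have a homoclinic loop to a saddle with one eigenvalue $\gamma>0$ and all other eigenvalues in $\{\operatorname{Re}<-\gamma\}$. Write the Melnikov function as $M_0+M_1\cos(\varphi-\varphi_0)$, positive for splitting towards the side of the outgoing separatrix. Assume $M_0>M_1\ge0$.*

- *If $M_0>M_1\sqrt{1+\omega^2/\gamma^2}$, there is an attracting torus for all small $\mu>0$.*
- *If $M_0<M_1\sqrt{1+\omega^2/\gamma^2}$, conclusions 1–3 of Theorem C hold.*

**Scope.** Corollary D removes the restrictions in [3] on frequency, resonances and dimension. In its large-frequency regime, [3] also gives positive lower density of the parameter set and a basin of full measure. I do not claim these two properties. The attractors in Theorem C are small and may coexist with others.

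## 3. The return map

**Proof of Lemma 1.** The stable and unstable bundles of $L$ are orientable (on the cover, if $\rho<0$), hence trivial. Choose adapted metrics and orthonormal frames. By (H1), the normal linearization at $\mu=0$ becomes
$$\dot z=\gamma z,\qquad \dot u=B_0(\theta)u,\qquad \langle B_0v,v\rangle\le-\lambda|v|^2,\qquad\lambda>\gamma>0.$$

Straighten the local invariant manifolds of $L_\mu$ to $\{z=0\}$ and $\{u=0\}$. Then $\dot z=zg$ with $g$ close to $\gamma$. Dividing the field by $g$ gives the first two equations of (1) near $L$. Reparametrize $\theta$ so that $\dot\theta=\kappa(\mu)$ on $L_\mu$.

The orbit $L_\mu$ is exponentially attracting in $\{z=0\}$ and exponentially repelling in $\{u=0\}$. So it has smooth asymptotic phases $\theta+\phi^s(\theta,u,\mu)$ and $\theta+\phi^u(\theta,z,\mu)$ on these manifolds, where
$$\phi^s=\int_0^\infty(\dot\theta-\kappa)\,dt,\qquad \phi^u=-\int_{-\infty}^0(\dot\theta-\kappa)\,dt.$$
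Take $\theta+\phi^s+\phi^u$ as the new angle. Now $\dot\theta-\kappa$ vanishes on $\{z=0\}\cup\{u=0\}$, so it has the form $z\,b\cdot u$. Finally, rescale $(z,u)$.

If $\rho<0$, all these steps respect the deck transformation, which reverses $z$ and preserves $|u|$. In particular $\{z>0\}$ projects injectively. ∎

**Lemma 3.** *The orbit of (1) starting at $(\theta_0,e^{-\tau},u_0)$ reaches $z=1$ at the point*
$$\theta=\theta_0+\kappa(\mu)\tau+r_1,\qquad u=r_2 .$$
*For any $\nu'<\nu$ we have $r_1=O(e^{-\tau})$ and $r_2=O(e^{-\nu'\tau})$, together with every derivative in $\eta=(\theta_0,u_0,\tau,\mu)$.*

**Proof.** For $0\le t\le\tau$ we have $z=e^{t-\tau}$ and $|u|\le e^{-\nu t}$. Regard $(\theta,u)$ as the solution of a non-autonomous system depending on $\tau,\mu$. Its right-hand side has bounded derivatives of every order.

Its Jacobian in $(\theta,u)$ is $\operatorname{diag}(0,B)+O(z+|u|)$, and $\int_0^\tau(z+|u|)\,dt\le2$. Hence the forward propagators of the variational equation are bounded uniformly in $\tau$.

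An $\eta$-derivative of order $k$ of the solution satisfies the variational equation with a forcing term. That term is a polynomial, with bounded coefficients, in derivatives of lower order. By induction, each such derivative is bounded by a polynomial in $t$, uniformly in $\tau$. The same then holds for the derivatives of $B$ and $b$ along the orbit.

The propagator of $\dot u=Bu$ from time $s$ to time $t$ has norm at most $e^{-\nu(t-s)}$. Differentiating this equation and using induction again gives polynomials $P_k$ with
$$|\partial_\eta^ku|\le P_k(t)e^{-\nu t},\qquad|\partial_\eta^k(z\,b\cdot u)|\le P_k(t)\,e^{-\tau}e^{-(\nu-1)t}.$$
By (1), bounds of the same form hold for mixed derivatives in $(\eta,t)$. Integrate the second bound and put $t=\tau$. ∎

**Proof of Proposition 2.** With $s=-\ln\mu$ we have $a=\kappa s+O(se^{-s})$, with all derivatives. So $a$ is a valid parameter and $\partial_a^k\mu=O(\mu)$.

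Choose $\delta$ with $\delta|\beta|<\alpha/2$. With all derivatives in $(a,\theta,y)$,
$$\theta_0=H+O(\mu),\qquad\tau=-\ln z_0=s-\ln(\alpha+\delta\beta\cdot y)+O(\mu).$$
The derivatives of $\tau$ are bounded. Lemma 3, with $1<\nu'<\min(\nu,2)$, gives (2) with $\sigma=\nu'-1$. The map is an embedding because it is a first-return map of a flow.

An orbit that stays in $V$ and is not in $W^s(L_\mu)$ crosses $S_1$ infinitely often. Consecutive crossings satisfy
$$|\bar u|\le|z_0|^\nu\le C(\mu+|u|)^\nu\le\epsilon'(\mu+|u|),$$
where $\epsilon'$ is as small as we wish when $\varepsilon$ and $\mu$ are small. So eventually $|u|<\delta\mu$. ∎

The image of $T_a$ lies in $\{|y|=O(\mu^\sigma)\}$. Restrict $T_a$ to $|y|\le\mu^{\sigma/2}$ and rescale this ball to $\mathbb D$. The resulting map has the same attractor and satisfies, with all derivatives,
$$\widehat T_a(\theta,y)=(f_a(\theta),0)+O(\mu^{\sigma/2}). \tag{3}$$

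## 4. Proofs of Theorems A and B

We use two known facts. Let $g$ be a smooth circle map, and let $S$ be an embedding of $\Sigma$ into itself that is sufficiently $C^1$-close to $(g,0)$.

- If $g$ is a diffeomorphism, the attractor of $S$ is a $C^1$ graph over $\mathbb T$. This is the annulus principle [2], as stated in [1].
- If $|g'|>1$, the attractor is a hyperbolic solenoid, on which $S$ is conjugate to the inverse limit of $\theta\mapsto(\deg g)\theta$. This is the Lemma in [1].

**Proof of Theorem A.** Parts 2 and 3 follow from these facts and (3), since $a \bmod 1$ ranges over a compact set. In part 1, the lift of $\widehat T_a$ to $\mathbb R\times\mathbb D$ is a contraction. The return time is comparable to $|\ln\mu|$, and the speed is bounded below near $\Gamma$, so the period and length diverge.

For sharpness, any $\theta_*$ is fixed by $f_a$ when $a=\theta_*-F(\theta_*)$, with multiplier $F'(\theta_*)$. If $|F'(\theta_*)|\ne1$, this point continues to a saddle or a sink of $\widehat T_{a'+i}$, for $a'$ near $a$ and $i$ large.

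On an invariant graph, $\widehat T_a$ would induce an injective circle map uniformly close to $f_a$. This is impossible for small $\mu$ if $F$ is not monotone. ∎

**Proof of Theorem B.** Mañé's theorem [9, §III.5] says the following for a $C^2$ covering of the circle with $|m|\ge2$. The periods of its non-repelling periodic orbits are bounded. If all periodic orbits are hyperbolic, the complement $\Lambda$ of the basins of the sinks is uniformly expanding.

Let $a_0\in\Omega$. Then $f_{a_0}$ has finitely many sinks. Choose $N$ and a compact neighbourhood $U$ of $\Lambda$ on which $|(f_{a_0}^N)'|>2$. All points outside $\operatorname{int}U$ enter small contracting neighbourhoods of the sinks in bounded time. These properties are $C^1$-open, so $\Omega$ is open.

By (3), for $a$ near $a_0$ and $i$ large, every orbit of $\widehat T_{a+i}$ either tends to the continuation of a sink or stays in $U\times\mathbb D$. On that set, $D\widehat T^N_{a+i}$ is close to $\operatorname{diag}((f_{a_0}^N)',0)$. By the cone criterion, the maximal invariant subset of $U\times\mathbb D$ is hyperbolic.

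If there are no sinks, then $U=\mathbb T$ and $f_{a_0}$ expands the smooth metric $\sum_{j=0}^{N-1}|(f_{a_0}^j)'|\,|d\theta|$. In the corresponding angular coordinate the solenoid lemma applies. Compactness gives uniformity in $a$.

Now let $m\ge2$, so that $F'>0$. For the lifts, $\partial_af_a^N\ge1$. Hence $f_a^N(\theta)=\theta+k$ defines a smooth function $a=\psi_{N,k}(\theta)$. The multiplier of this periodic point is positive, and it equals $1$ exactly when $\psi_{N,k}'(\theta)=0$. By Sard's theorem, the complement of $\Omega$ is null.

Exhausting $\Omega\cap[0,1]$ by compact sets, we see that the exceptional $a\in[i,i+1]$ have measure $o(1)$. Since $|d\mu/da|\asymp\mu\asymp e^{-a/\kappa}$, the exceptional $\mu$ have density zero. ∎

For example, suppose $\min|F'|=0.9$ and $|F'|\ge1.5$ outside a short arc $U$. Then $|(f_a^2)'|>1$ whenever $f_a(U)\cap U=\emptyset$. So solenoids and stable periodic orbits alternate infinitely often as $\mu\to0$.

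## 5. A transversal critical homoclinic orbit

In this section $F$ is Morse with at least one critical point, and $f_a$ denotes the lift to $\mathbb R$. Thus $f_a(x+k)=f_a(x)+mk$ for $k\in\mathbb Z$.

The plan is to follow a horseshoe to the last parameter at which it exists. There a critical value must sweep across a hyperbolic Cantor set, and we show that some crossing is transversal.

### 5.1 Horseshoes

A *lap* is a component of $\{F'\ne0\}\subset\mathbb R$. Laps do not depend on $a$ and have length less than $1$.

A *branch* of length $N$ is a sequence of laps $I_0,\dots,I_{N-1}$ together with an integer $k$. For each $a$ it defines a diffeomorphism $g=f_a^N-k$ from the open, possibly empty, interval
$$D(a)=\{x: f_a^j(x)\in I_j,\ 0\le j<N\}$$
onto an open interval $R(a)$. A composition of branches is a branch, with data independent of $a$.

Let $D^*(a)$ be defined like $D(a)$, but with closed laps. The maps $f_a^j$, $j\le N$, are strictly monotone on the interval $D^*(a)$, so its interior is $D(a)$. If $a_n\to a$, every limit of points of $D(a_n)$ lies in $D^*(a)$.

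Two branches $g_0,g_1$ of equal length, with different lap sequences, form a *horseshoe at $a$* if some nondegenerate interval $J\subset R_0(a)\cap R_1(a)$ satisfies $g_i^{-1}(J)\subset J$ for $i=0,1$. The pair is *wide* if, for some $j$, their $j$-th laps are at distance greater than $1$.

**Lemma 4.** *If $f_a$ has positive entropy on the circle, it has a horseshoe. If $m\notin\{0,-1\}$, some $f_a$ has a wide horseshoe.*

**Proof.** *Step 1.* We find $f=f_a$, a compact interval $K$, and subintervals $K_0,K_1$ with disjoint interiors such that
$$f^N(K_i)=K+k_i,\qquad k_i\in\mathbb Z. \tag{4}$$
For positive entropy, this is the horseshoe theorem for circle and graph maps [10].

For $m\notin\{0,-1\}$ we arrange in addition that $K=[0,1]$ and $|k_0-k_1|\ge4$. It suffices to find $a,N$ such that $f_a^N([0,1])$ has length at least $6$. This is clear if $|m|\ge2$.

If $m=1$, use the upper map $f_a^+(x)=\max_{x'\le x}f_a(x')$; see [11]. It is nondecreasing of degree one, and $(f_a^+)^n(1)=\max_{[0,1]}f_a^n$. Its rotation number is continuous in $a$ and increases by $1$ when $a$ does. Choose $a$ for which it is irrational.

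The circle map $f_a$ has a periodic point. Otherwise it would be semiconjugate to an irrational rotation by a monotone map [12]. As $f_a$ is not injective, some fibre would be a nondegenerate arc, hence a wandering interval. Smooth maps with non-flat critical points have no wandering intervals [9, Ch. IV, Theorem A].

For a lift $x\in[0,1]$ of the periodic point, $f_a^n(x)/n$ has a rational limit. On the other hand, $\max_{[0,1]}f_a^n/n$ has an irrational limit. So the length of $f_a^n([0,1])$ tends to infinity.

*Step 2.* Iterating (4) gives $2^l$ intervals $K_w\subset K$, $w\in\{0,1\}^l$, with disjoint interiors. Each is mapped by $f^{Nl}$ onto an integer translate of $K$.

The map $f^{Nl}$ has $O(l)$ critical values modulo $1$. Their integer translates cut $K$ into $O(l)$ open *cells*. For each cell $Q$, each $K_w$ contains an open interval $Q_w$ mapped diffeomorphically onto a translate of $Q$. The $Q_w$ are disjoint, so only $O(l)$ of them contain a cut point. For large $l$, two of them therefore lie in one cell $Q'$.

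The map $Q\mapsto Q'$ has a periodic cell $Q$. Composing along its cycle gives branches $h_0,h_1$ of equal length such that $h_0^{-1}(Q)$ and $h_1^{-1}(Q)$ are disjoint subsets of $Q$. We choose them to use different words $w\neq w'$ in the first step and the same words afterwards.

Put $g_i=h_0\circ h_i$. If $h_0,h_1$ have the same laps, their integers differ. So $g_0,g_1$ have different lap sequences in every case, and they form a horseshoe.

Suppose $K=[0,1]$ and $|k_0-k_1|\ge4$. If $w,w'$ first differ in position $j$, then $f^{Nj}(K_w)$ and $f^{Nj}(K_{w'})$ are at distance at least $3$. Hence the pair is wide. ∎

### 5.2 Crossing a Cantor set forces transversality

Let $A,\Delta$ be compact intervals. Let $\chi_0,\chi_1:\Delta\to\operatorname{int}\Delta$ depend smoothly on $(a,x)\in A\times\Delta$, have disjoint images, and satisfy $0<|\chi_i'|<1$. For $s\in\{0,1\}^{\mathbb N}$, let $x_s(a)$ be the unique point of $\bigcap_n\chi_{s_1}\circ\cdots\circ\chi_{s_n}(\Delta)$.

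The family $(x_s)_s$ is the fixed point of a contraction on continuous functions of $s$, and this contraction is smooth in $a$. By the implicit function theorem, each $x_s$ is smooth and $s\mapsto x_s\in C^1(A)$ is continuous.

**Lemma 5.** *Let $\mathcal V\subset C^\infty(A)$ be finite and $E\subset A$ countable. Suppose that for every $s$ in some cylinder we are given $a_s\in A$ and $v_s\in\mathcal V$ with $v_s(a_s)=x_s(a_s)$. Then for some such $s$,*
$$a_s\notin E\qquad\text{and}\qquad v_s'(a_s)\ne x_s'(a_s).$$

**Proof.** Suppose $s,\tilde s$ first differ in position $j$. Then $x_s-x_{\tilde s}$ is a product of $j$ factors. Of these, $j-1$ are averages of $\chi_i'$ between two points of the Cantor set. The last is a difference between points of $\chi_0(\Delta)$ and $\chi_1(\Delta)$. Each factor is bounded away from zero and has bounded $a$-derivative. So there are $c\in(0,1)$ and $C$ such that, on $A$,
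$$|x_s-x_{\tilde s}|\ge c^{\,j},\qquad|x_s'-x_{\tilde s}'|\le Cj\,|x_s-x_{\tilde s}|. \tag{5}$$

The pair $(a_s,v_s)$ determines $s$. Hence only countably many $s$ have $a_s\in E$. Discard them.

For each $n$, divide $A$ into $2^n$ equal intervals. Sort the remaining $s$ into classes according to $v_s$ and the interval containing $a_s$. Call a class *thin* if its members all share their first $2n$ symbols. The thin classes are covered by cylinders of total $(\frac12,\frac12)$-Bernoulli measure at most $|\mathcal V|\,2^n4^{-n}$. By Borel–Cantelli, there is an $s$ whose class is not thin for any large $n$.

Choose $s^n$ in that class, differing from $s$ within the first $2n$ symbols. Put $a_n=a_{s^n}$ and $G=v_s-x_s$. Then $G(a_s)=0$ and $G(a_n)=(x_{s^n}-x_s)(a_n)$. By (5),
$$|G(a_n)|\ge c^{2n},\qquad 0<|a_n-a_s|\le2^{-n}|A| .$$
So $G$ is not flat at $a_s$. It has a zero of finite order there, and $(a-a_s)G'(a)/G(a)$ tends to that order as $a\to a_s$. Consequently $|G'(a_n)|\ge c'2^n|G(a_n)|$ for large $n$, with $c'>0$.

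If $v_s'(a_n)=x_{s^n}'(a_n)$, then (5) would give $|G'(a_n)|\le2Cn|G(a_n)|$. This is impossible for large $n$. So $s^n$ has the required property. ∎

### 5.3 The key proposition

**Proposition 6.** *Under (a) or (b) of Theorem C there are $a_*\notin\mathbb Z$, a critical point $c$, an integer $k\ge1$, and a repelling periodic point $p$ of the circle map $f=f_{a_*}$, with continuation $p(a)$, such that:*

**(P1)** *$f^k(c)=p$, $(f^{k-1})'(f(c))\ne0$, and $\partial_a\bigl(f_a^k(c)-p(a)\bigr)\ne0$ at $a_*$.*

**(P2)** *Every neighbourhood of $p$ contains a point $e$ with $f^j(e)=c$ and $(f^j)'(e)\ne0$ for some $j\geq1$.*

**Proof.** Take $g_0,g_1$ from Lemma 4, wide in case (a), and let $N$ be their length. For a nonempty word $w=w_1\dots w_l$, let $g_w=g_{w_l}\circ\dots\circ g_{w_1}$, with domain $D_w(a)$ and range $R_w(a)$. Different words of equal length have disjoint domains.

*Step 1: the last parameter with this horseshoe.* The set $Z(a)=\bigcap_wR_w(a)$ is an interval, possibly empty or a point, and $g_i^{-1}(Z(a))\subset Z(a)$. The pair is a horseshoe exactly on
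$$P=\{a:|Z(a)|>0\}.$$
So $P$ is nonempty. It is bounded, because $D_{00}(a)\neq\emptyset$ forces $(a+F(I))\cap I'\ne\emptyset$ for two fixed laps $I,I'$.

For $a\in P$, the interval $Z(a)$ contains two disjoint preimages of itself. So $|(f_a^N)'|\ge2$ somewhere on it. It also contains a critical point of $f_a^N$, between $D_0(a)$ and $D_1(a)$. Hence
$$|Z(a)|\ge2\big/\sup_{a,x}|(f_a^N)''(x)|>0 .$$

Let $a_n\in P$ and $a_n\to a$. Along a subsequence, $Z(a_n)$ converges to a nondegenerate interval. Each interior point of the limit has, for every $w$, a preimage in $D_w^*(a)$. So the interior of the limit lies in every $R_w(a)$, and $a\in P$.

Thus $P$ is compact. Put $a_1=\max P$ and $J=\operatorname{int}Z(a_1)$.

*Step 2: a hyperbolic Cantor set that survives past $a_1$.* The four intervals $D_w(a_1)$, $|w|=2$, are disjoint and meet $J$. Choose a compact interval $\Delta\subset J$ whose interior meets all four. Let $w^0,w^1$ be the words of the two middle intervals. The maps $\psi_i=g_{w^i}^{-1}$ are diffeomorphisms of $\Delta$ into $\operatorname{int}\Delta$, with disjoint images.

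For a uniformly random word $i_1\dots i_n$, put $\ell_j=|\psi_{i_j}\circ\dots\circ\psi_{i_1}(\Delta)|$. By disjointness, the mean of $\ell_j$ is at most $2^{-j}|\Delta|$. By Markov's inequality, at least half of the words satisfy
$$\sum_{j=0}^{n-1}\ell_j\le8|\Delta|\qquad\text{and}\qquad\ell_n\le4\cdot2^{-n}|\Delta| .$$
Since $\ln|\psi_i'|$ is Lipschitz, these compositions have uniformly bounded distortion. Their derivatives are therefore $O(2^{-n})$. For large $n$, choose two of them that are contractions, and call them $\chi_0,\chi_1$.

These maps are inverses of branches, so they continue smoothly in $a$. Choose $a_2>a_1$ so close to $a_1$ that the following hold on $A=[a_1,a_2]$:

- $\chi_0,\chi_1$ are as in §5.2.
- A fixed nondegenerate interval $\Delta_*$ lies between $\chi_0(\Delta)$ and $\chi_1(\Delta)$.
- Each $D_w(a)$, $|w|=2$, contains a point of $\operatorname{int}\Delta$ that does not depend on $a$.

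By the last property, $D_{w^0}(a)$ stays in a compact subset of $\operatorname{int}\Delta$. In the wide case it also gives an $r$ such that $|f_a^r(\Delta)|>1$ on $A$.

*Step 3: critical values cross the Cantor set.* Since $a_2\notin P$, some $R_w(a_2)$ omits a point of $\Delta_*$. Replace $w$ by the concatenation $w^0w$. This can only shrink the range, and it ensures $D_w(a)\subset D_{w^0}(a)$. Write $g_w=f_a^n-k_w$.

The interval $R_w(a_2)$ misses one of $\chi_0(\Delta)$, $\chi_1(\Delta)$, say the first. For each $s$ with $s_1=0$, the open condition $x_s(a)\in R_w(a)$ holds at $a_1$ and fails at $a_2$. Let $a_s$ be the first parameter at which it fails.

Passing to the limit as $a\uparrow a_s$ gives a point $e\in\operatorname{int}\Delta$ with
$$e\in D_w^*(a_s)\setminus D_w(a_s),\qquad f_{a_s}^n(e)-k_w=x_s(a_s).$$
So for some $j<n$, the point $c=f_{a_s}^j(e)$ is an endpoint of the $j$-th lap of $g_w$. Take the last such $j$, and put
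$$k=n-j,\qquad v_s(a)=f_a^k(c)-k_w .$$
The functions $v_s$ belong to a finite set, and $v_s(a_s)=x_s(a_s)$. By the choice of $j$, we have $(f_{a_s}^{k-1})'(f_{a_s}(c))\ne0$.

Apply Lemma 5, with $E$ consisting of the integers in $A$, the endpoints of $A$ and, in case (b), the parameters in (N). We obtain an $s$ with $a_s\notin E$ at which the crossing is transversal.

*Step 4: the backward orbit.* We claim that at $a_s$ some point $e'\in\operatorname{int}\Delta$ is mapped into $c+\mathbb Z$ by an iterate with nonzero derivative at $e'$.

In case (b), take $e'=e$. Since $a_s\notin E$, no critical point precedes $c$ on the orbit of $e$.

In case (a), $f_{a_s}^r(\Delta)$ contains a translate $c'$ of $c$ in its interior. So $f_{a_s}^r-c'$ changes sign at some $e'\in\operatorname{int}\Delta$. All critical points of $F$ are folds, so all critical points of its iterates are strict local extrema. Hence $(f_{a_s}^r)'(e')\ne0$. This proves the claim.

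The transversal crossing and the two nonvanishing derivatives persist under small changes of $s$ and $a$. We may therefore replace $s$ by a nearby periodic sequence, and $a_s$ by a nearby crossing parameter $a_*\notin\mathbb Z$.

Then $p=x_s(a_*)$ is fixed by a composition $\chi$ of the $\chi_i$. So it is a repelling periodic point on the circle, and (P1) holds. The points $\chi^l(e')$ tend to $p$, which gives (P2). ∎

## 6. Proof of Theorem C

We use the following special case of the theorem of Wang and Young [7, §1]. Hypothesis (W1) places $G_{t_*}$ in their class of Misiurewicz maps; see [8].

**Theorem (Wang–Young).** *Let $I$ be a compact interval, $\Psi_t:I\times\mathbb D\to\operatorname{int}I$ a smooth family, and $G_t=\Psi_t(\cdot,0)$. Suppose $0$ is the only critical point of $G_t$ and is nondegenerate. Suppose that at $t=t_*$:*

- **(W1)** *$G_t$ has negative Schwarzian derivative, all its periodic orbits are repelling, and some iterate $G_t^k(0)$ is a periodic point $p_t$;*
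- **(W2)** *$\partial_t(G_t^k(0)-p_t)\ne0$, where $p_t$ is continued in $t$;*
- **(W3)** *$\partial_y\Psi_t(0,0)\ne0$.*

*Then every family of embeddings of $I\times\mathbb D$ into itself that is sufficiently $C^3$-close to $(\Psi_t,0)$, jointly in $t$ and the phase variables, has an SRB measure for a set of $t$ of positive measure.*

The rescaling below is the familiar one at a homoclinic tangency [13]. Its use here parallels McMullen's construction of small Mandelbrot sets [14]. It isolates one critical point, so the others need no control.

**Step 1: renormalization.** Take $a_*,c,p,k$ from Proposition 6. Let $q$ be a period of $p$ with $\lambda(a)=(f_a^q)'(p(a))>1$. By one-dimensional Sternberg linearization, there is a coordinate $\xi$ near $p(a)$, smooth also in $a$, in which $f_a^q$ is $\xi\mapsto\lambda(a)\xi$.

By (P1), the $\xi$-coordinate of $f_a^k(c+x)$ is
$$\zeta(a)+x^2Q(a,x),\qquad\zeta(a_*)=0,\quad\zeta'(a_*)\ne0,\quad Q_0=Q(a_*,0)\ne0 .$$
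By (P2), the linearizing neighbourhood contains a point with coordinate $e(a)$ such that $f_a^j$ sends $e(a)+\eta$ to
$$c+\eta E(a,\eta),\qquad E_0=E(a_*,0)\ne0 .$$
For $N=k+ql+j$, and as long as $x$ and $\eta$ are small, $f_a^N$ is therefore given by
$$x\mapsto\eta E(a,\eta),\qquad\eta=\lambda(a)^l\bigl(\zeta_l(a)+x^2Q(a,x)\bigr),\qquad\zeta_l=\zeta-e\lambda^{-l}.$$

As $l\to\infty$, $\zeta_l\to\zeta$ in $C^\infty$. So $\zeta_l$ has a simple zero $a_l\to a_*$. Put $\epsilon=\lambda(a_l)^{-l}$ and
$$x=-\frac{\epsilon X}{Q_0E_0},\qquad a=a_l-\frac{\epsilon^2t}{\zeta'(a_*)Q_0E_0^2}.$$
Since $l\epsilon^2\to0$, we have $\epsilon\lambda(a)^l\to1$ with all $t$-derivatives. Substitution shows that in these coordinates $f_a^N$ becomes a family
$$G_t(X)\longrightarrow t-X^2\qquad\text{in }C^\infty(|t|\le2,\ |X|\le3).$$

**Step 2: (W1) and (W2).** The map $t-X^2$ has the fixed point $p_t=(\sqrt{1+4t}-1)/2$. On $[1.5,1.6]$, the function $t-t^2+p_t$ changes sign and has negative derivative. At its zero, the critical orbit is
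$$0\mapsto t\mapsto-p_t\mapsto p_t,$$
and $p_t$ is repelling. The third iterate of $0$ minus $p_t$ equals $(p_t+t-t^2)(p_t-t+t^2)$, so it has a simple zero there. For $t\in[1.5,1.6]$, the interval $I=[-1.7,1.7]$ is mapped into its interior.

Fix a large $l$. Then $G_t$ has the same properties at a nearby parameter $t_*$, and it has negative Schwarzian derivative.

Consider the invariant interval containing $I$ that is bounded by the negative fixed point of $G_{t_*}$ and its other preimage. By Singer's theorem [9, §II.6], a non-repelling periodic orbit in it would attract the critical point or an endpoint. All three points land on repelling fixed points. So (W1) and (W2) hold.

**Step 3: SRB measures.** Now $l$ and $N$ are fixed. By (2), as $i\to\infty$,
$$T_{a+i}^N(\theta,y)\longrightarrow\bigl(f_a^{N-1}(a+\Phi(\theta,y)),\,0\bigr)$$
in $C^3$, jointly in $(a,\theta,y)$. Use the coordinates $(t,X)$, restrict $y$ to a sufficiently small fixed ball, and rescale that ball to $\mathbb D$. The limit takes the form $(\Psi_t,0)$, with $\Psi_t(I\times\mathbb D)\subset\operatorname{int}I$ and $\Psi_t(\cdot,0)=G_t$.

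Up to a nonzero constant factor,
$$\partial_y\Psi_t(0,0)=(f_a^{N-1})'(f_a(c))\,\frac{\beta(c)}{\alpha(c)} .$$
The first factor is nonzero because $G_t''(0)\ne0$. We saw in §2 that $\beta(c)\neq0$. So (W3) holds.

For every large $i$, the map $T_{a+i}^N$ thus has an SRB measure for a set of $a$ of positive measure near $a_*$. The limit in (2) has rank one, so $T_{a+i}$ contracts two-dimensional areas. Hence the measure has one positive exponent and all the others are negative.

Its ergodic components are then SRB measures with basins of positive volume [15]. Averaging one of them over $N$ iterates and suspending proves conclusion 1.

**Step 4: tangencies and sinks.** For the limit map $(f_a,0)$ in (3), the periodic point $(p(a),0)$ has multipliers $\lambda(a),0,\dots,0$. Its local unstable manifold lies in $\{y=0\}$, and its local stable manifold is $\{\theta=p(a)\}$.

For large $i$, it continues to a sectionally dissipative saddle of $\widehat T_{a+i}$. The local invariant manifolds of this saddle converge to those above in $C^3$, jointly in $a$. (The local invariant manifold theorem does not require invertibility.)

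Take a small arc of the unstable manifold near $e$ and apply $\widehat T_{a+i}^{\,j+k}$. The signed $\theta$-distance from the image to the local stable manifold converges in $C^3$ to $f_a^{j+k}(\theta)-p(a)$. By (P1) and (P2), this function has a nondegenerate critical point whose critical value crosses zero with nonzero speed at $a_*$. That property persists, which proves conclusion 2.

Conclusion 3 follows from Theorem A, since $\min|F'|=0$.

**Step 5: zero entropy.** Regard $\mathbb D$ as a ball in the sphere $S^{d-1}$. Choose a smooth map $\pi:S^{d-1}\to\mathbb D$ equal to the identity on $\frac12\mathbb D$. For large $a$, the map $\widehat T_a\circ(\mathrm{id}\times\pi)$ of the closed manifold $\mathbb T\times S^{d-1}$ has the same entropy as $T_a$.

Any sequence $a\to\infty$ has a subsequence along which these maps converge in $C^\infty$ to some $(f_{a_\infty},0)$. That map has entropy zero. Topological entropy is upper semicontinuous on $C^\infty$ maps [16], so $h_{top}(T_a)\to0$. ∎

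## 7. Proof of Corollary D

On the extended phase space $\mathbb R^d\times\mathbb T$, hypotheses (H1) and (H2) hold.

At $\mu=0$ the system commutes with shifts of the forcing phase, and the construction in Lemma 1 can be made to respect this symmetry. So at $\mu=0$ the coordinates $z$ and $u$ depend only on $x$, and $\theta$ is $\omega t/2\pi$ plus a function of $x$. Hence $H(\theta)=\theta+\text{const}$ and $\kappa=\omega/(2\pi\gamma)$.

The function $\alpha$ is the first-order splitting of $W^u$ from $W^s$, measured by $dz$ at one fixed location on the loop. It is therefore a positive multiple of the Melnikov function, up to a phase shift. With $\varphi=2\pi\theta+\text{const}$, we get $\alpha\propto M_0+M_1\cos\varphi>0$, which is (H3). Also $m=1$ and
$$F'=\frac{M_0+M_1\cos\varphi+(\omega/\gamma)M_1\sin\varphi}{M_0+M_1\cos\varphi}.$$

The numerator is $M_0$ plus a sinusoid of amplitude $M_1\sqrt{1+\omega^2/\gamma^2}$. If this amplitude is less than $M_0$, Theorem A(2) applies. If it is greater, $F'$ has exactly two zeros, both simple, and Theorem C(a) applies. ∎
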